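# Optimal speedup of an open qubit by additional qubits and the system-reservoir bound state

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine how fast an excited qubit can be made to evolve by placing $N-1$ additional qubits in its zero-temperature reservoir. We derive a speed limit that holds for every $N$, every state of the additional qubits and every spectral density of finite total weight, and we prove that product states attain it as $N\to\infty$. For large $N$, the shortest time for an almost complete de-excitation is $c_*/\varepsilon$, where $\varepsilon$ is the binding energy of the system-reservoir bound state and $c_*\approx2.80$ is the same for all reservoirs. The optimal speed is of order $N^{1/2}$, whereas the unexcited additional qubits of earlier work allow at most order $N^{-1/2}$. Lorentzian and Ohmic reservoirs are treated as examples.

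**PACS Nos:** 03.65.Yz, 03.67.-a, 42.50.Pq

## 1. Introduction

A quantum speed limit (QSL) is a lower bound on the time needed to change a state by a given amount. For isolated systems, the basic results are those of Mandelstam and Tamm [1] and of Margolus and Levitin [2]. Open systems were treated by Taddei *et al.* [3], del Campo *et al.* [4], and Deffner and Lutz [5], whose time $\tau_{\rm QSL}$ has become a common indicator of speedup. Liu *et al.* [6] linked its decrease to a bound state of the system and its reservoir. Behzadi *et al.* [7] proposed to deepen this bound state by adding unexcited qubits to the reservoir. Their plots for two spectral densities show $\tau_{\rm QSL}$ falling with the number of qubits, and they suggested that the speed eventually becomes independent of the reservoir structure. The bound-state mechanism was later studied for three-level atoms [8] and with another QSL [9]. Refs. [7,8] are restricted to one excitation. Moreover, $\tau_{\rm QSL}$ is computed from the trajectory itself, so a small value does not mean that a target is reached early [10]. Among recent results, trajectory-independent bounds are available for controlled Lindblad equations [11], and a charging-time bound for $N$ qubits in a cavity has been proved in the classical-field limit [12].

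In this paper, we keep the Hamiltonian of Ref. [7] and minimize the actual evolution time over all states of the additional qubits, including entangled states with any number of excitations. No Born, Markov or classical-field approximation is made. The main results are the speed limit (19), which is valid at every $N$, and the optimal time (33)–(34), which shows that this limit is asymptotically exact. We also find the large-$N$ law (25) behind the observations of Ref. [7]. To our knowledge these results are new. The speed limit combines the Mandelstam–Tamm argument with a new bound on the photon number. That bound rests on the conservation of collective spin, known since Dicke [13] and used for two spin domains in a Markovian reservoir in Ref. [14].

Sec. 2 describes the model, and Sec. 3 relates the binding energy to the collective coupling. The speed limit is derived in Sec. 4. Sec. 5 compares unexcited and optimally prepared additional qubits and gives the two examples. Sec. 6 concludes.

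## 2. Dynamics of a qubit with $N-1$ additional qubits in an arbitrary state

With $\hbar=1$, $S^\pm=\sum_{l=1}^N\sigma_l^\pm$ and $S^z=\frac12\sum_{l=1}^N\sigma^z_l$, the Hamiltonian is

$$
H=\omega_0\sum_{l=1}^N\sigma_l^+\sigma_l^-+\sum_k\omega_kb_k^\dagger b_k+\sum_k\big(g_kb_kS^++g_k^*b_k^\dagger S^-\big).\tag{1}
$$

The spectral density $J(\omega)=\sum_k|g_k|^2\delta(\omega-\omega_k)$ may be discrete or continuous. We assume that its total weight $\mu$ is finite and nonzero, and write

$$
\mu=\int J(\omega)\,d\omega,\qquad \Omega=\sqrt{N\mu},\qquad h(t)=\frac1\mu\int J(\omega)e^{i(\omega_0-\omega)t}d\omega.\tag{2}
$$

The function $h$ is continuous, with $h(0)=1$ and $|h|\le1$. All limits $N\to\infty$ are taken at fixed $J$.

We work in the interaction picture, where

$$
H_I(t)=\sqrt\mu\,\big[S^+A(t)+S^-A^\dagger(t)\big],\qquad A(t)=\frac1{\sqrt\mu}\sum_kg_kb_ke^{i(\omega_0-\omega_k)t},\tag{3}
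$$

and $[A(t),A^\dagger(t')]=h(t-t')$. Thus $A(t)$ is the annihilation operator of a normalized mode, and $A^\dagger A\le\sum_kb_k^\dagger b_k$.

The first qubit starts in its excited state and the reservoir in the vacuum:

$$
|\psi(0)\rangle=|e\rangle_1|\Phi\rangle|0\rangle_E,\qquad n:=\sum_{l=1}^N\langle\sigma_l^+\sigma_l^-\rangle_0=N\sin^2\theta.\tag{4}
$$

The state $|\Phi\rangle$ of the additional qubits is arbitrary. Mixed states are included by purifying them with a reference system that does not evolve. The angle $\theta\in(0,\pi/2]$ parametrizes the mean number $n$ of excitations.

The total excitation number is conserved. The evolution therefore stays in the subspace with at most $N$ excitations, on which $H_I(t)$ is bounded and norm continuous. The mean photon number is

$$
n_E(t)=\langle S^z\rangle_0-\langle S^z\rangle_t.\tag{5}
$$

Let $U(t,t')$ be the propagator of $H_I$. The derivative of $U(t,t')A(t)\psi(t')$ with respect to $t'$ is $iU(t,t')[H_I(t'),A(t)]\psi(t')$. Since $A(t)\psi(0)=0$, integration gives

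$$
A(t)\psi(t)=-i\sqrt\mu\int_0^th(t-t')\,U(t,t')\,S^-\psi(t')\,dt'.\tag{6}
$$

## 3. Binding energy of the bound state of the total system

Whenever we refer to the bound state, we assume that $\omega_0>0$ and that $J$ is supported on $\omega>0$. Consider a permutation-symmetric eigenstate with one excitation and energy $E=-\varepsilon<0$. Its qubit and field amplitudes satisfy $(E-\omega_0)C=\sqrt N\sum_kg_kC_k$ and $(E-\omega_k)C_k=\sqrt Ng_k^*C$. Eliminating them gives the known condition [7,8]

$$
\varepsilon+\omega_0=N\int_0^\infty\frac{J(\omega)}{\omega+\varepsilon}\,d\omega.\tag{7}
$$

The left side increases with $\varepsilon$ and the right side decreases. A positive solution therefore exists exactly when $N\int J(\omega)\omega^{-1}d\omega>\omega_0$, and it is unique. We set $\varepsilon=0$ otherwise.

Let $\bar\omega=\mu^{-1}\int\omega J(\omega)d\omega$. The right side of Eq. (7) is at most $\Omega^2/\varepsilon$, and by Jensen's inequality it is at least $\Omega^2/(\varepsilon+\bar\omega)$. Hence

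$$
\varepsilon(\varepsilon+\omega_0)\le\Omega^2\le(\varepsilon+\omega_0)(\varepsilon+\bar\omega).\tag{8}
$$

This also holds without a bound state, since then $\omega_0\ge N\int J\omega^{-1}d\omega\ge\Omega^2/\bar\omega$. In particular, $0\le\Omega-\varepsilon\le(\omega_0+\bar\omega)/2$.

Even if $\bar\omega$ is infinite, Eq. (7) forces $\varepsilon\to\infty$ as $N\to\infty$. Dominated convergence then gives

$$
\frac{\varepsilon(\varepsilon+\omega_0)}{\Omega^2}=\frac1\mu\int_0^\infty\frac{\varepsilon J(\omega)}{\omega+\varepsilon}\,d\omega\to1,\qquad\text{so that}\qquad\frac\varepsilon\Omega\to1.\tag{9}
$$

## 4. Quantum speed limit time

Let $\rho_1(t)$ be the state of the first qubit and $P(t)=\langle e|\rho_1(t)|e\rangle$. Its Bures angle from the initial state and the Deffner–Lutz time [5] are

$$
\mathcal B(t)=\arccos\sqrt{P(t)},\qquad\tau_{\rm QSL}=\frac{\sin^2\mathcal B(\tau)}{\Lambda_\tau}\le\tau,\qquad\Lambda_\tau=\frac1\tau\int_0^\tau\|\dot\rho_1\|_{\rm op}\,dt.\tag{10}
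$$

We seek a bound on $\tau$ that requires no knowledge of the trajectory.

We begin with a Mandelstam–Tamm estimate, in a form that will be used again in Sec. 5.2. Let $\alpha(t)$ be a continuous complex function. Let $\Pi(t)$ project qubit $l$ onto a pure state that evolves under $\sqrt\mu(\alpha\sigma_l^++\alpha^*\sigma_l^-)$. Write $f=\langle\Pi\rangle=\cos^2D_l$, so that $D_l$ is the Bures angle between this state and the true state of qubit $l$. The terms of $H_I$ belonging to other qubits commute with $\Pi$, and therefore

$$
\dot f=i\langle[W,\Pi]\rangle,\qquad W=\sqrt\mu\,\big[\sigma_l^+(A-\alpha)+\sigma_l^-(A-\alpha)^\dagger\big].\tag{11}
$$

Replacing $\Pi$ by $\Pi-f$ and using the Cauchy–Schwarz inequality gives $|\dot f|\le2\|W\psi\|\sqrt{f(1-f)}$. Since $W^2=\mu[(A-\alpha)^\dagger(A-\alpha)+\sigma_l^+\sigma_l^-]$, we obtain

$$
|\dot D_l|^2\le\mu\Big[\|(A-\alpha)\psi\|^2+\langle\sigma_l^+\sigma_l^-\rangle\Big].\tag{12}
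$$

To cover the points where $f=0$ or $1$, apply the estimate to $\frac12\arccos[\zeta(2f-1)]$ and let $\zeta\uparrow1$. This shows that $D_l$ is locally Lipschitz and that Eq. (12) holds almost everywhere.

For $l=1$ and $\alpha=0$, we find

$$
|\dot{\mathcal B}|^2\le\mu\,(n_E+\cos^2\mathcal B).\tag{13}
$$

Since $n_E+P\le N$, Eq. (11) with an arbitrary fixed projector also gives $\|\dot\rho_1\|_{\rm op}\le\Omega$.

The key step is to show that the reservoir cannot fill with photons unless the first qubit has already moved. Let $\mathbf L=\frac12\sum_{l\ge2}\boldsymbol\sigma_l$ be the spin of the additional qubits, and define

$$
Q=\boldsymbol\sigma_1\cdot\mathbf L+\frac12=\sum_{l=2}^N{\rm SWAP}_{1l}-\frac{N-2}2.\tag{14}
$$

The Hamiltonian is invariant under permutations of the qubits, so $Q$ is conserved. The Pauli algebra gives $(\boldsymbol\sigma_1\cdot\mathbf L)^2=\mathbf L^2-\boldsymbol\sigma_1\cdot\mathbf L$, and $\mathbf L^2\le(N^2-1)/4$. We thus have

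$$
Q^2=\mathbf L^2+\frac14\le\frac{N^2}4,\qquad\frac12\{\sigma_1^z,Q\}=L^z+\frac12\sigma_1^z=S^z.\tag{15}
$$

Initially $\sigma_1^z\psi=\psi$, so the second identity gives $\langle Q\rangle=\langle S^z\rangle_0$. At all times, the mean and the standard deviation of $Q$ therefore obey

$$
\langle Q\rangle=-\frac N2\cos2\theta,\qquad\Delta Q\le\frac N2\sin2\theta.\tag{16}
$$

At time $t$ we have $\langle\sigma_1^z\rangle=\cos2\mathcal B$ and $\Delta\sigma_1^z=\sin2\mathcal B$. The symmetrized covariance of two observables is bounded in modulus by the product of their standard deviations. Hence

$$
\langle S^z\rangle_t\ge\langle\sigma_1^z\rangle\langle Q\rangle-\Delta\sigma_1^z\,\Delta Q\ge-\frac N2\cos(2\theta-2\mathcal B).
$$

Inserting this into Eq. (5) yields the photon bound

$$
n_E(t)\le N\,R_\theta\big(\mathcal B(t)\big),\qquad R_\theta(x):=\sin x\,\sin(2\theta-x)=\sin^2\theta-\sin^2(\theta-x).\tag{17}
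$$

Because $n_E\ge0$, it follows that at all times

$$
\mathcal B(t)\le2\theta,\qquad\text{that is,}\qquad P(t)\ge\Big(1-\frac{2n}N\Big)^2\quad\text{if }n\le\frac N2.\tag{18}
$$

Complete de-excitation is thus impossible below half filling, however deep the bound state is.

Eqs. (13) and (17) give the closed inequality $|\dot{\mathcal B}|\le\Omega\,[R_\theta(\mathcal B)+N^{-1}\cos^2\mathcal B]^{1/2}$. Its right side is positive for $\mathcal B<\pi/2$. We divide by it, integrate up to the first time at which $\mathcal B$ reaches a value $\beta'<\mathcal B(\tau)$, and let $\beta'\uparrow\mathcal B(\tau)$. This proves the speed limit.

*For every $N$, every spectral density of weight $\mu$ and every initial state (4), reaching $\mathcal B(\tau)=\beta$ requires $\beta\le2\theta$ and*

$$
\boxed{\ \Omega\,\tau\ \ge\ I_N(\theta,\beta):=\int_0^\beta\frac{dx}{\sqrt{\sin x\,\sin(2\theta-x)+N^{-1}\cos^2x}}\ }\tag{19}
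$$

For $N=1$ this reads $\sqrt\mu\,\tau\ge\beta$, and a single resonant mode gives equality. In terms of the binding energy, Eq. (8) gives

$$
\tau\ge\frac{I_N(\theta,\beta)}{\sqrt{(\varepsilon+\omega_0)(\varepsilon+\bar\omega)}}.\tag{20}
$$

Likewise, $\Lambda_\tau\le\Omega$ shows that a speed above $\sqrt{\omega_0\bar\omega}$ is possible only if a bound state exists.

## 5. Results

### 5.1 Unexcited additional qubits

We first take the preparation of Refs. [7,8], $|\Phi\rangle=|g\rangle^{\otimes(N-1)}$. Let $C_l$ be the amplitude for qubit $l$ to be excited, and let $u=\sum_lC_l$. Eqs. (3) and (6) give $\dot C_l=-\mu\,h*u$, where $*$ denotes convolution on $[0,t]$. Therefore

$$
\dot u=-\Omega^2\,h*u,\qquad u(0)=1,\qquad C_1=1-\frac{1-u}N.\tag{21}
$$

By permutation symmetry, $u$ is the survival amplitude of the symmetric one-excitation state. The operator $H_I$ maps this state to a vector of norm $\Omega$, so $|u|\le1$ and $|\dot u|\le\Omega$. Since $\rho_1$ is diagonal and $P=|C_1|^2$,

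$$
1-P(t)\le\frac4N,\qquad\|\dot\rho_1\|_{\rm op}=|\dot P|\le\frac{2\Omega}N.\tag{22}
$$

Both the displacement and the speed vanish as $N\to\infty$.

To see why $\tau_{\rm QSL}$ nevertheless decreases, fix $\tau>0$ and assume, in this subsection only, that $h\in C^3[0,\tau]$. Put $\kappa=-\dot h(0^+)$. Then ${\rm Re}\,\kappa\ge0$, because $|h|\le1$. The Volterra equation $q+\dot h*q=-\ddot h-\kappa\dot h$ has a solution $q\in C^1[0,\tau]$, which does not depend on $N$. Integrating this equation gives $\dot h=-\kappa h-q*h$. For $v=-\dot u/\Omega=\Omega\,h*u$, we then have

$$
\dot u=-\Omega v,\qquad\dot v=\Omega u-\kappa v-q*v.\tag{23}
$$

Integration by parts gives $q*v=-\Omega^{-1}[q(0)u-q+\dot q*u]=O(\Omega^{-1})$. Without this term, Eq. (23) describes an oscillator with frequency $\sqrt{\Omega^2-\kappa^2/4}=\Omega+O(\Omega^{-1})$, whose flow does not increase $|u|^2+|v|^2$. Duhamel's formula thus gives, uniformly on $[0,\tau]$,

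$$
u=e^{-\kappa t/2}\cos\Omega t+O(\Omega^{-1}),\qquad v=e^{-\kappa t/2}\sin\Omega t+O(\Omega^{-1}).\tag{24}
$$

Let $r(t)={\rm Re}\,e^{-\kappa t/2}$ and $\bar r=\tau^{-1}\int_0^\tau|r|\,dt$. From Eqs. (21) and (24),

$$
1-P=\frac2N\big[1-r\cos\Omega t+O(\Omega^{-1})\big],\qquad\dot P=-\frac{2\Omega}N\big[r\sin\Omega t+O(\Omega^{-1})\big].
$$

Since $|r|$ is Lipschitz, averaging $|\sin\Omega t|$ over each period gives $\Lambda_\tau=\frac{4\Omega}{\pi N}[\bar r+O(\Omega^{-1})]$. Consequently,

$$
\tau_{\rm QSL}=\frac\pi{2\Omega}\,\frac{1-r(\tau)\cos\Omega\tau}{\bar r}+O(N^{-1}).\tag{25}
$$

This proves that $\tau_{\rm QSL}$ can be made arbitrarily small, as Ref. [7] inferred from its plots. By Eq. (22), however, the decrease reflects rapid oscillations of vanishing amplitude. Its coefficient also depends on the reservoir, through $\kappa$.

### 5.2 Additional qubits in a product state

Now let $N\ge3$ and $|\Phi\rangle=(\sin\vartheta|e\rangle+\cos\vartheta|g\rangle)^{\otimes(N-1)}$, with $0<\vartheta<\pi/2$. In this case $\theta\to\vartheta$ as $N\to\infty$. In the rescaled time $s=\Omega t$, let $x(s)$ solve

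$$
x''=m:=\tfrac12\sin(2\vartheta-2x),\qquad x(0)=x'(0)=0,\qquad\text{so that}\quad x'^2=R_\vartheta(x).\tag{26}
$$

This is the familiar pendulum equation of cooperative emission into one mode [15], and mean-field limits of Dicke-type models are well established [16,17]. We need an explicit error bound for a general reservoir. We obtain it by adapting the counting method of Pickl [18,19].

Apply Eq. (12) with $\alpha=-i\sqrt N\,x'(s)$, for which the reference Hamiltonian is $\Omega x'\sigma_l^y$. The reference state of the first qubit is $\cos x|e\rangle+\sin x|g\rangle$. That of each additional qubit is $\sin(\vartheta-x)|e\rangle+\cos(\vartheta-x)|g\rangle$, in which $\langle\sigma^-\rangle=m$. Define

$$
\delta(s)=\frac{\|(A-\alpha)\psi\|}{\sqrt N},\qquad y(s)=\int_0^s\big[\delta(s')+N^{-1/2}\big]ds'.\tag{27}
$$

Since $D_l(0)=0$, Eq. (12) gives $D_l\le y$ for every $l$.

Let $j=(N-1)/2$, let $\mathbf w$ be the Bloch vector of the reference state of an additional qubit, and put $\mathbf X=\mathbf L-j\mathbf w$. We have $\langle\mathbf w\cdot\mathbf L\rangle=\frac12\sum_{l\ge2}\cos2D_l\ge j(1-2y^2)$. Hence

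$$
\langle\mathbf X^2\rangle\le j(j+1)-2j^2(1-2y^2)+j^2=j+4j^2y^2.
$$

The operator $X^-=X^x-iX^y=L^--(N-1)m$ satisfies $(X^-)^\dagger X^-=(X^x)^2+(X^y)^2+L^z$. Therefore $\|X^-\psi\|^2\le2j+4j^2y^2\le N+N^2y^2$. Using $S^--Nm=X^-+\sigma_1^--m$ and $|m|\le1/2$, we find

$$
\Big\|\Big(\frac{S^-}N-m\Big)\psi\Big\|\le y+\frac1{\sqrt N}+\frac3{2N}\le y+\frac2{\sqrt N}.\tag{28}
$$

Fix a final time $t$ and put $\eta=\eta(t):=\max_{0\le t'\le t}|1-h(t')|$. We subtract $\alpha\psi=-i\sqrt N\big(\int_0^sm\,ds'\big)\psi$ from Eq. (6) and write $hS^-/N-m=h(S^-/N-m)+(h-1)m$. Since $U$ is unitary, Eq. (28) gives $\delta(s)\le\int_0^s[y+2N^{-1/2}+\eta/2]\,ds'$. Thus, for $s\le\Omega t$,

$$
y(s)\le\frac s{\sqrt N}+\int_0^s(s-s')\Big[y(s')+\frac2{\sqrt N}+\frac\eta2\Big]ds'.\tag{29}
$$

The kernel is nonnegative, so iteration bounds $y$ by the solution of the corresponding equality. That solution is $N^{-1/2}\sinh s+(2N^{-1/2}+\eta/2)(\cosh s-1)$. As long as $x\le\pi/2$, the triangle inequality for the Bures angle now gives

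$$
\big|\mathcal B(t)-x(\Omega t)\big|\le\Big(\frac3{2\sqrt N}+\frac{\eta(t)}4\Big)e^{\Omega t}.\tag{30}
$$

For bounded $\Omega t$, the right side tends to zero as $N\to\infty$, because $h$ is continuous.

Write $I(\theta,\beta)=\int_0^\beta R_\theta(x)^{-1/2}dx$, and take $0<\beta<\min(2\vartheta,\pi/2)$. The pendulum passes through $\beta$ with positive velocity at $s=I(\vartheta,\beta)$. By Eq. (30), the qubit first reaches $\beta$ at $\Omega t=I(\vartheta,\beta)+O(N^{-1/2}+\eta)$. Conversely, Eq. (19) and Fatou's lemma show that any sequence of states with $\theta\to\vartheta$ needs $\liminf\Omega\tau\ge I(\vartheta,\beta)$. The limit (19) is therefore asymptotically attained for every reservoir, every excitation fraction in $(0,1)$ and every such target.

### 5.3 The optimal time

It remains to optimize the excitation fraction. Define

$$
c(\beta)=\min_{\beta/2\le\theta\le\pi/2}I(\theta,\beta).
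$$

The minimum exists because $I$ is lower semicontinuous, by Fatou's lemma. In terms of $p=\sin^2\theta$, the function $R_\theta(x)=(2p-1)\sin^2x+\sqrt{p(1-p)}\sin2x$ is strictly concave for $0<x<\pi/2$. Hence $I$ is strictly convex in $p$, and the minimizer is unique.

The substitution $\sin(\theta-x)=\sin\theta\sin\varphi$ expresses $I$ through elliptic integrals of the first kind with modulus $\sin\theta$:

$$
I(\theta,\beta)=K(\sin\theta)-F\Big(\arcsin\frac{\sin(\theta-\beta)}{\sin\theta},\,\sin\theta\Big).\tag{31}
$$

For complete de-excitation this gives

$$
c_*:=c(\pi/2)=\min_{\pi/4\le\theta<\pi/2}\Big[K(\sin\theta)+F\big(\arcsin(\cot\theta),\sin\theta\big)\Big].\tag{32}
$$

At $\theta=61^\circ$, $62^\circ$ and $63^\circ$, the bracket equals $2.7989$, $2.7978$ and $2.7993$. These values follow from the arithmetic–geometric mean for $K$ and the power series of $F$. By convexity, the minimizer $\theta_*$ lies between $61^\circ$ and $63^\circ$, and $c_*=2.80$ to three digits. The optimal excitation fraction is $\sin^2\theta_*\approx0.78$.

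We have $c(\beta)\le I(\theta_*,\beta)\le c_*$, so Fatou's lemma gives $c(\beta)\to c_*$ as $\beta\uparrow\pi/2$. At the ends of the allowed interval, $I(\pi/2,\beta)=\infty$ and $I(\beta/2,\beta)=2K(\sin\frac\beta2)>\pi>c_*$. The minimizer $\theta_\beta$ therefore lies strictly inside it.

Fix $0<\beta<\pi/2$. Let $T_N(\beta)$ be the infimum, over all states $|\Phi\rangle$, of the first time at which $\mathcal B=\beta$. Sec. 5.2 with $\vartheta=\theta_\beta$ gives $\Omega T_N\le c(\beta)+O(N^{-1/2}+\eta(3/\Omega))$.

For the lower bound, let $\theta_N$ minimize $I_N(\cdot,\beta)$ on $[\beta/2,\pi/2]$. Since $I_N\le I$, Fatou's lemma shows that every limit point of $\theta_N$ minimizes $I$, so $\theta_N\to\theta_\beta$. For large $N$ there is then a constant $a>0$ with $R_{\theta_N}(x)\ge ax$ on $[0,\beta]$. It follows that

$$
I(\theta_N,\beta)-I_N(\theta_N,\beta)\le\int_0^\infty\Big[\frac1{\sqrt{ax}}-\frac1{\sqrt{ax+1/N}}\Big]dx=\frac2{a\sqrt N}.
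$$

Eq. (19) now gives $\Omega T_N\ge c(\beta)-2/(a\sqrt N)$. The two bounds together prove

$$
\sqrt{N\mu}\;T_N(\beta)=c(\beta)+O\big(N^{-1/2}+\eta(3/\Omega)\big).\tag{33}
$$

The error always tends to zero. It is $O(N^{-1/2})$ whenever $|1-h(t)|=O(t)$. Combining Eq. (33) with Eq. (9), we arrive at the relation between the optimal time and the bound state.

*For every reservoir of finite weight with positive frequencies,*

$$
\boxed{\ \lim_{N\to\infty}\varepsilon\,T_N(\beta)=c(\beta),\qquad\lim_{\beta\uparrow\pi/2}c(\beta)=c_*\approx2.80\ }\tag{34}
$$

To leading order, the reservoir enters the optimal time only through the binding energy. This is a precise form of the independence suggested in Ref. [7]. Entanglement among the additional qubits does not improve the constant.

For $\vartheta=\theta_*$ and $\tau=c_*/\Omega$, Eq. (30) gives $P(\tau)\le[25N^{-1/2}+5\eta(\tau)]^2$. By Eq. (10), the average speed is then $\Lambda_\tau\ge(1-o(1))\,\Omega/c_*$. This exceeds the largest speed (22) possible with unexcited qubits by a factor of at least $(1-o(1))N/(2c_*)$.

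Exciting all the additional qubits is not optimal. Eq. (19) with $\theta=\pi/2$ gives $\Omega\tau\ge{\rm arsinh}(\beta\sqrt N)$, so the logarithmic delay known for a single mode [15,20] is present for every reservoir.

### 5.4 Driven additional qubits

Little is gained by also driving the additional qubits. Add to $H_I$ any piecewise continuous Hamiltonian that acts only on them. Excitations are no longer conserved. The Dyson series still converges on states with finitely many photons, because each field operator grows only as the square root of the photon number.

Eq. (6) is unchanged, and so is Eq. (12) for $l=1$. From $\|S^-\|\le(N+1)/2$ we get $\|A\psi\|\le\sqrt\mu\,(N+1)t/2$, and hence

$$
\mathcal B(t)\le\sqrt\mu\,t+\tfrac14(N+1)\mu t^2.\tag{35}
$$

Reaching $\beta$ thus requires $\Omega\tau\ge2\sqrt\beta-o(1)$.

For $\beta<\pi/2$, this value is attained with $\vartheta=\pi/4$ and the drive $-\Omega x'\sum_{l\ge2}\sigma_l^y$, where $x=s^2/4$. The drive enters the true and the reference evolutions alike, so it cancels from Eq. (11) and keeps $m=1/2$. The derivation of Eq. (30) then applies unchanged. Arbitrary driving therefore lowers the constant $c_*\approx2.80$ only to $\sqrt{2\pi}\approx2.51$.

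### 5.5 Lorentzian spectral density

Consider

$$
J(\omega)=\frac1{2\pi}\frac{\gamma_0\lambda^2}{(\omega-\omega_0)^2+\lambda^2},\tag{36}
$$

extended as usual over the whole real axis. Then $\mu=\gamma_0\lambda/2$, $h(t)=e^{-\lambda|t|}$ and $\eta(t)\le\lambda t$. The optimal time is

$$
T_N(\beta)=c(\beta)\sqrt{\frac2{N\gamma_0\lambda}}+O(N^{-1}).\tag{37}
$$

For unexcited additional qubits, Eq. (25) with $\kappa=\lambda$ gives

$$
\frac{\tau_{\rm QSL}}\tau=\pi\sqrt{\frac\lambda{8N\gamma_0}}\;\frac{1-e^{-\lambda\tau/2}\cos\Omega\tau}{1-e^{-\lambda\tau/2}}+O(N^{-1}).\tag{38}
$$

To discuss the bound state, one must restrict Eq. (36) to $\omega>0$. Then $J(0^+)>0$, so $\int J\omega^{-1}d\omega$ diverges and a bound state exists for every $N$ and every $\gamma_0>0$. Eqs. (33) and (34) hold with $\mu=\frac{\gamma_0\lambda}{2\pi}\big[\frac\pi2+\arctan\frac{\omega_0}\lambda\big]$.

### 5.6 Ohmic spectral density

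For

$$
J(\omega)=\frac\gamma{2\pi}\,\omega\,e^{-\omega/\omega_c},\qquad\omega>0,\tag{39}
$$

we have $\mu=\gamma\omega_c^2/2\pi$, $\bar\omega=2\omega_c$ and $h(t)=e^{i\omega_0t}(1+i\omega_ct)^{-2}$. Thus $\eta(t)\le(\omega_0+2\omega_c)t$, and Eq. (8) gives $0\le\Omega-\varepsilon\le\omega_c+\omega_0/2$. The optimal time is

$$
T_N(\beta)=\frac{c(\beta)}{\omega_c}\sqrt{\frac{2\pi}{N\gamma}}+O(N^{-1})=\frac{c(\beta)}\varepsilon+O(N^{-1}).\tag{40}
$$

For unexcited additional qubits, a case that Ref. [7] treated numerically, Eq. (25) holds with $r(t)=\cos[(\omega_c-\omega_0/2)t]$.

## 6. Conclusions

We have derived a speed limit for an excited qubit that shares its reservoir with $N-1$ qubits in any state, and shown that product states attain it for large $N$. A deep bound state is not sufficient for fast evolution: with unexcited additional qubits, the population changes by at most $4/N$, although $\tau_{\rm QSL}$ tends to zero. With an excitation fraction of about $0.78$, the same Hamiltonian de-excites the qubit almost completely in the time $2.80/\varepsilon$, and no preparation is faster to leading order.

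The results assume equal couplings, an initially empty reservoir and the rotating-wave Hamiltonian (1). Eqs. (19) and (33) involve frequencies only through detunings, so they also apply to narrow reservoirs with $\Omega\ll\omega_0$. Replacing $\Omega$ by $\varepsilon$ requires $\Omega\gg\omega_0$, where Eq. (1) must be taken as the model itself and not as an approximation to dipole coupling. For intermediate $N$ the bound (19) holds, but we have not determined the exact optimum.
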